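\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\F{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Symmetric differences of lines from three pencils in projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For odd $q$, let $f(w)$ be the least number of points that $w$ distinct lines
of $PG(2,q)$ can cover an odd number of times. We give a short proof, with
explicit constants, of the theorem of Balister, Bollob\'as, F\"uredi and
Thompson that $f(w)=O(q)$ for $Cq^{3/2}<w<q^2-Cq^{3/2}$, including their
sharper estimate $f(w)=w/q+O(w^{3/2}/q^{5/2}+1)$ for even~$w$ in this range.
\end{abstract}

\section{Introduction}

Throughout, $q$ is a power of an odd prime. The plane $PG(2,q)$ has point set
$\cP$ and line set $\cL$, both of size $N:=q^2+q+1$. The {\em odd points\/} of
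a set $R\subseteq\cL$ are the points lying on an odd number of its lines. They
form the symmetric difference of these lines, which we denote by $\cP^o(R)$.
In the same way, $\cL^o(S)$ consists of the lines containing an odd number of
points of a set $S\subseteq\cP$. For $0\le w\le N$ put
\begin{equation}\label{e:f}
 f(w)=\min_{|R|=w}|\cP^o(R)|=\min_{|S|=w}|\cL^o(S)|,
\end{equation}
where the two minima agree because the plane is self-dual.

Balister, Bollob\'as, F\"uredi and Thompson~\cite{BBFT} introduced $f$ as a
parity analogue of the planar Kakeya problem over finite fields. For later
work on small values of~$w$, especially $w=q+2$, see
Vandendriessche~\cite{Van}, Csajb\'ok~\cite{Csa}, and Ball and
Csajb\'ok~\cite{BC}. Our subject is the main result of~\cite{BBFT}, which
covers all but $O(q^{3/2})$ values of~$w$. We prove it in the following form.

\begin{theorem}\label{t:main}
 Suppose that $20q^{3/2}\le w\le N-20q^{3/2}$. Then $f(w)\le q-1$.
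 Moreover, if\/ $w$ is even then
 \[
  \frac wq\le f(w)\le\frac wq+23\,\frac{w^{3/2}}{q^{5/2}}+4.
 \]
\end{theorem}

This gives \cite[Corollary~18]{BBFT} with $C=23$. The original proof
\cite[Lemmas 14--17]{BBFT} translates the problem into one about clique
decompositions of a complete graph, and builds such decompositions from
1-factorizations. It then realizes them on a conic and an external line, with
the help of the group $\F_{q^2}^\times/\F_q^\times$. We need none of these
steps. Our configuration is a square grid together with some lines through
the origin, and its odd points can be counted directly.

We keep two ideas from~\cite{BBFT}. One is the reduction in
Lemma~\ref{l:dual} below. The other, which appears there in dual form, is to
combine one large pencil with a few further lines whose crossings are governed
by a geometric progression.

The following lemma collects parts of \cite[Lemmas 1--3 and~12]{BBFT}. We
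include a proof, so that nothing below depends on an outside result.

\begin{lemma}\label{l:dual}
 Let\/ $0\le w\le N$. Then $f(w)=f(N-w)$. If\/ $w$ is even, then $f(w)$ is the
 least even $r$ for which some $r$ lines have exactly $w$ odd points, and\/
 $f(w)\ge w/q$.
\end{lemma}
\begin{proof}
Each point is on $q+1$ lines, an even number, so $R$ and $\cL\setminus R$ have
the same odd points. This proves the first statement.

Let $|R|$ be even and $S=\cP^o(R)$. Then $|S|\equiv(q+1)|R|\equiv0\bmod2$. For
a line~$\ell$, the number $|\ell\cap S|$ has the parity of
$\sum_{\ell'\in R}|\ell\cap\ell'|$, which equals $|R|+q$ if $\ell\in R$ and
$|R|$ otherwise. Hence $\cL^o(S)=R$. Together with the dual argument, this
shows that $\cP^o$ and $\cL^o$ are mutually inverse bijections between line
sets of even size and point sets of even size. The description of $f(w)$ now
follows from the second minimum in~\eqref{e:f}. Finally, two lines have $2q$
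odd points, so splitting the $r$ lines into pairs gives $w\le rq$.
\end{proof}

\section{A construction from three pencils}

By Lemma~\ref{l:dual}, our task is to produce exactly $w$ odd points from an
even number of lines not much larger than~$w/q$. We take the lines from the
pencils at the three vertices of a triangle, where concurrency is described by
multiplication in~$\F_q^\times$. The dual description is classical. It
underlies the projective triangle and Megyesi's blocking sets (see,
e.g.,~\cite{CH}), which use cosets of a subgroup where we use a progression.

\begin{lemma}\label{l:grid}
 Let\/ $m$ and\/ $r$ be positive even integers with $3m\le r\le q$, and let\/
 $t$ be an integer with $0\le t\le m(m+1)/2$. Then there is a set\/ $R$ of\/
 $r$ lines with
 \[
  |\cP^o(R)|=rq-2m(2r-3m)+4t.
 \]
\end{lemma}
\begin{proof}
Use affine coordinates $(x,y)$ with origin~$O$, and let $g$ generate
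$\F_q^\times$. The {\em grid\/} consists of the $2m$ lines $x=g^i$ and
$y=g^j$, $1\le i,j\le m$, and its {\em nodes\/} are the $m^2$ points
$(g^i,g^j)$. Since $m$ is even, the grid has no odd point at infinity. Each of
its lines has $q-m$ affine points other than nodes, so the grid has $2m(q-m)$
odd points.

Call the $q-1$ lines $y=g^kx$ {\em diagonals}, and let the {\em weight\/} of a
diagonal be the number of nodes on it. The node $(g^i,g^j)$ lies on $y=g^kx$
exactly when $k\equiv j-i\bmod(q-1)$. Let $k$ run through the $q-1$ integers
with $-m<k\le q-1-m$. This range contains every difference $j-i$, so the
weight is $m-|k|$ for $|k|<m$, and it is zero for the other $q-2m$ values
of~$k$. In particular, each of the weights $1,2,\dots,m$ occurs.

Since $0\le t\le1+2+\dots+m$, some subset of $\{1,\dots,m\}$ has sum~$t$
(choose its elements greedily, largest first). Take one diagonal of each
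weight in this subset. As $m\le r-2m\le q-2m$, we can add diagonals of weight
zero until we have exactly $r-2m$ diagonals, still of total weight~$t$. Let
$R$ consist of these diagonals and the grid.

A diagonal of weight $d$ meets $2d$ grid lines at nodes, and it meets the
other $2m-2d$ at distinct odd points of the grid. Adding it reverses the
parity of its $q$ points other than~$O$, and so changes the number of odd
points among them by $q-2(2m-2d)$. Different diagonals meet only at~$O$, which
lies on $r-2m$ lines of $R$ and so is not odd. Therefore
\[
 |\cP^o(R)|=2m(q-m)+(r-2m)(q-4m)+4t=rq-2m(2r-3m)+4t.\qedhere
\]
\end{proof}

For example, $q=11$, $r=8$ and $m=2$ give $f(w)\le8$ for $w=48,52,56,60$.
By the tables in~\cite{BBFT}, equality holds in all four cases.

\section{Obtaining a prescribed number of odd points}

For fixed $r$ and $m$, Lemma~\ref{l:grid} supplies every fourth integer in an
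interval of length more than~$2m^2$. Passing from $m-2$ to $m$ lowers the left
end of this interval by less than~$8r$, so there are no gaps once
$m\ge2\sqrt r$. Overlapping intervals of this kind also occur in
\cite[Lemma~16]{BBFT} and, earlier, in the study of the number of lines
determined by a set of points in the real plane (Erd\H{o}s~\cite{Erd}, Salamon
and Erd\H{o}s~\cite{SE}). To reach a given $w$ we choose first $r$ and then
$m$ minimally, and let $t$ absorb the remainder.

\begin{proof}[Proof of Theorem~\ref{t:main}]
As $N$ is odd and the range of $w$ is symmetric about $N/2$,
Lemma~\ref{l:dual} allows us to assume that $w$ is even. It also gives the
lower bound.

Let $r$ be the least positive integer for which $D:=rq-w$ satisfies
\begin{equation}\label{e:r}
 D\equiv0\bmod4\qquad\text{and}\qquad D\ge8r^{3/2}.
\end{equation}
The congruence forces $r$ to be even, and it holds for one of any two
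consecutive even numbers. Since
$(q-3)q-w\ge20q^{3/2}-4q-1\ge8q^{3/2}$, one of $q-3$ and $q-1$ satisfies both
conditions. So $r$ exists and $r\le q-1$. Also
$r>w/q\ge20\sqrt q>20\sqrt r$, whence $q<r^2/400$ and $r>400$. By minimality,
the inequality in \eqref{e:r} fails for $r-4$, and so
\begin{equation}\label{e:D}
 D<8r^{3/2}+4q<\big(\tfrac{8}{20}+\tfrac{4}{400}\big)r^2<\tfrac12r^2.
\end{equation}

Put $h(u)=2u(2r-3u)$, and let $m$ be the least positive even integer with
$h(m)\ge D$. The interval $[r/4,r/3]$ contains an even integer~$u$, and
$h(u)\ge2ur\ge r^2/2>D$. So $m$ exists and $3m\le r$. From
$4mr>h(m)\ge D\ge8r^{3/2}$ we get $m^2>4r$.

Now $t:=(h(m)-D)/4$ is an integer. We have $h(m-2)<D$, by minimality or
because $h(0)=0$, and hence
\[
 0\le t<\frac{h(m)-h(m-2)}{4}=2r-6(m-1)<2r<\frac{m^2}{2}.
\]
Lemma~\ref{l:grid} therefore gives $r$ lines with exactly $rq-h(m)+4t=w$ odd
points, and Lemma~\ref{l:dual} yields $f(w)\le r\le q-1$.

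Finally, \eqref{e:D} shows that $rq-w<rq/2$, that is, $r<2w/q$. Using
\eqref{e:D} once more, and $8\cdot2^{3/2}<23$, we obtain
\[
 f(w)\le r=\frac wq+\frac Dq<\frac wq+\frac{8r^{3/2}}{q}+4
 <\frac wq+23\,\frac{w^{3/2}}{q^{5/2}}+4.\qedhere
\]
\end{proof}

The construction uses the field only to control the weights of the diagonals.
Does Theorem~\ref{t:main}, perhaps with other constants, hold for the two
minima in \eqref{e:f} in every projective plane of odd order?

\end{document}
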